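\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\ee}{\mathbf e}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\dist}{\operatorname{dist}}
\title{Analytic deformations of fibrations of curves with a given monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix $g\ge 2$, and let $B$ be a Riemann surface with finitely generated
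fundamental group. A \emph{fibration} over $B$ is a proper holomorphic map
$p:\cD\to B$ from a smooth complex surface such that (1) $p$ has finitely many
critical values, (2) its smooth fibers are connected curves of genus $g$, and
(3) no fiber contains a $(-1)$-curve. If $B$ is the unit disk $\Delta$ and $p$
is smooth outside $0$, we call $p$ a \emph{degeneration}. Its monodromy is then
a conjugacy class $\Gamma(p)$ in the mapping class group $MC_g$. Matsumoto and
Montesinos \cite{MM} found which classes occur, and showed that $\Gamma(p)$
determines the topological type of $p$. Terasoma \cite[Theorem 5.1]{Te} proved
the analytic counterpart: two degenerations with the same $\Gamma(p)$ are joined
by a finite chain of holomorphic deformations. His proof works in small open
sets of the moduli space of stable curves. It therefore concerns germs along the
singular fiber, and it gives no bound for the length of the chain. More recently
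Ashikaga and Matsumoto \cite{AM} described the strata in which the stable
reductions lie, and the moduli map of a degeneration in local coordinates.

We show that one deformation is always enough, and we determine over which bases
the theorem is true. \emph{Over non-compact bases, any finite number of
fibrations with the same monodromy are members of a single holomorphic
deformation parametrized by a disk.} The base may have any genus, there may be
any finite number of singular fibers, and the given fibrations are not shrunk.
\emph{Over compact bases, for every fiber genus $g\ge2$ and every base genus,
the number of deformation classes with one monodromy is unbounded.}

For degenerations we describe the whole space of which Terasoma proved the
connectedness. The marked germs with monodromy $\phi$ are parametrized,
compatibly with holomorphic families, by a product $Z$ of Teichm\"uller spaces
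and $3g-3$ convergent power series (Theorem \ref{normal}). This gives the exact
distance in the parameter disk that is needed to join two marked germs
(Corollary \ref{interp}). It also shows that the moduli space of degenerations
with monodromy $\phi$ is aspherical as an orbispace, with fundamental group the
centralizer of $\phi$ (Theorem \ref{contr}).

The use of eigencoordinates at the stable reduction, followed by a quotient and
a resolution, is taken from \cite[\S\S3--4]{Te}; see also
\cite[\S\S5--6]{AM}. The new point in the local theory is that one system of
coordinates serves for all of $Z$. The passage to a non-compact base adapts the
approximation method of Forstneri\v c \cite[\S3]{Fo}, together with Jouanolou's
device \cite{Jo}. Letting the complex structure of the base vary is in the
spirit of the soft Oka principle \cite{FS}. Diffeomorphic compact surfaces that
are not deformation equivalent have been known since Manetti \cite{Ma}. Our
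compact examples are of a more elementary kind, and they exist for every pair of
genera.

Definitions and known results are collected in \S1. In \S2 we linearize the
action of the monodromy on an open set of Teichm\"uller space, and in \S3 we
deduce the results on degenerations. Non-compact bases are treated in \S4 and
compact bases in \S5. The main theorem is stated and proved in \S6, where we
also show that the base cannot always be kept equal to the fixed open disk.

\section{Deformations and period maps}

We put $\ee(z)=\exp(2\pi iz)$. A \emph{disk} is a bounded simply connected
domain in $\C$. Two fibrations have \emph{the same monodromy} if there is an
orientation preserving homeomorphism of their bases which matches the critical
values and makes the monodromy representations conjugate. For degenerations this
means $\Gamma(p_1)=\Gamma(p_2)$.

\begin{definition}
A \emph{deformation} over a disk $D$ is a pair of holomorphic maps
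$\cE\xrightarrow{P}\cB\to D$ of complex manifolds with the following properties.
\begin{enumerate}
\item $P$ is proper and flat, $\cE\to D$ and $\cB\to D$ are submersions, and
each \emph{member} $P_s:\cE_s\to\cB_s$ is a fibration.
\item $P$ is smooth outside a finite union $\Sigma$ of disjoint holomorphic
sections of $\cB\to D$, and the pair $(\cB,\Sigma)$ is topologically a product
over $D$.
\end{enumerate}
Two fibrations are \emph{deformation equivalent} if they are joined by a finite
chain of deformations and isomorphisms.
\end{definition}

For $\cB=\Delta\times D$ and $\Sigma=\{0\}\times D$ these are the deformations
of \cite{Te}. All members of a deformation have the same monodromy. We shall use
the following known facts.

\smallskip
(A) (See \cite{IT}.) A Teichm\"uller space is a Stein bounded domain
homeomorphic to a Euclidean space. Its Teichm\"uller distance $d$ is the
Kobayashi distance, normalized by $d_\Delta(0,r)=\tanh^{-1}r$, and any two
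points lie on an isometrically embedded holomorphic disk. The fixed locus of a
finite cyclic group of mapping classes is non-empty. A non-empty fixed locus of
a finite group is the Teichm\"uller space of the quotient orbifold. A smooth
family of curves with monodromy $\rho$ is the same thing as a $\rho$-equivariant
holomorphic map, the \emph{period map}, from the universal cover of the base to
$T_g$. Equivalently, it is a holomorphic section of the flat bundle
$\mathcal T_\rho$ with fiber $T_g$.

\smallskip
(B) (\cite{Im}, \cite[Chapter III]{BHPV}.) A smooth family over the punctured
disk extends to a unique degeneration, and it acquires a stable central fiber
after a finite base change. The monodromy of the stable family is a product of
positive powers of the Dehn twists $T_e$ about the vanishing cycles $e$. Our
sign convention is that $T_e$ is the monodromy of the node $uv=\tau$.

\smallskip
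(C) (\cite{HK}.) Let $E$ be a multicurve, and let $\Delta_E\simeq\Z^E$ be the
group generated by its twists. Then $T_g/\Delta_E$ is the complement, in a
complex manifold $Q$, of smooth divisors $H_e$ $(e\in E)$ with normal crossings.
The manifold $Q$ carries a stable family which is a universal deformation at
each point, and $H_e$ is the locus where $e$ is pinched. The stabilizer of $E$
in $MC_g$ acts on $Q$ and on the family, with $\Delta_E$ acting trivially. The
stratum $W=\bigcap H_e$ is the product of the Teichm\"uller spaces of the
components of the complement of $E$. (If $E=\emptyset$, then $W=Q=T_g$.)

The hyperbolic length $\ell_\gamma$ of a closed curve $\gamma$ not crossing $E$
is a continuous function on $Q$, with $\ell_e=0$ on $H_e$. By Fenchel--Nielsen
coordinates, a sequence converges to a point of $W$ if and only if all these
lengths converge to their values at that point. If they are bounded and
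$\ell_e\to0$ for all $e\in E$, a subsequence converges to a point of $W$.

\smallskip
(D) (\cite[Theorem 2.1]{Fo}.) Let $X_0$ be a closed Stein subvariety of a
complex manifold $X$. Let $L\subset X$ be compact and holomorphically convex in
some Stein neighborhood, and suppose that $L\cap X_0$ is $\cO(X_0)$-convex. Then
$L\cup X_0$ has a basis of Stein neighborhoods. For $L=\emptyset$ this is Siu's
theorem. We also use Cartan's Theorems A and B, and Grauert's theorem that
vector bundles on a contractible Stein manifold are trivial.

\begin{lemma}\label{poly}
Let $z_1,\dots,z_n$ be points of a domain $Z\subset\C^d$, and put $I=[1,n]$. On
every sufficiently thin disk $D\supset I$ there is a holomorphic map
$\kappa:D\to Z$ with $\kappa(j)=z_j$.
\end{lemma}

\begin{proof}
Approximate a path $I\to Z$ through the points by a polynomial map, and remove
the small errors at $1,\dots,n$ by Lagrange interpolation.
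\end{proof}

\section{Linear coordinates for the monodromy}

In this section and the next, $\phi\in MC_g$ is an element such that
$$
\phi^m=\prod_{e\in E}T_e^{n_e},\qquad n_e>0,
$$
for some $m\ge1$ and some multicurve $E$, possibly empty. By (B) this holds for
the monodromy of every degeneration. The element $\phi$ preserves $E$ and the
numbers $n_e$, and it defines an action of $\Z/m$ on $Q$. Let $Z$ be its fixed
locus in $W$. For each orbit of components of the complement of $E$, apply (A)
to the first return map of $\phi$. This shows that $Z$ is a product of
Teichm\"uller spaces (cf.\ \cite[Theorem 5.17]{AM}). We regard $Z$ as a domain
in $\C^d$.

\begin{proposition}\label{linear}
There are an invariant neighborhood $\Omega$ of $Z$ in $Q$, a continuous
function $\epsilon>0$ on $Z$, and coordinates $(y,w,x)$ such that
$$
\Omega=\{y\in Z,\ |w_i|<\epsilon(y),\ |x_e|<\epsilon(y)\},\quad
H_e\cap\Omega=\{x_e=0\},\quad Z=\{w=x=0\}.
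$$
The inverse image $\tilde\Omega\subset T_g$ of $\Omega$ has coordinates
$\mathbf v=(y,w,\xi)$ with $x_e=\ee(\xi_e)$, in which
$$
\phi(\mathbf v)=A\mathbf v+\nu,\qquad \nu=(0,0,(n_e/m)_e).
$$
Here $A$ is linear, $A^m=1$ and $A\nu=\nu$. The map $A$ fixes $y$, multiplies
each $w_i$ by a root of unity different from $1$, and permutes the $\xi_e$.
\end{proposition}

\begin{proof}
By (D), $Z$ has a Stein neighborhood, which we make invariant by intersecting
its translates. Using Theorem B and averaging, we choose three kinds of
functions on it.

(1) We extend the coordinates of $Z$ to invariant functions $y_1,\dots,y_d$.

(2) The conormal bundle of $Z$ in $W$ is a sum of eigenbundles of $\phi$ with
eigenvalues different from $1$, and each of them is trivial. We lift their
frames to eigenfunctions $w_i$ vanishing on $Z$.

(3) The stabilizer of $e$ in $\Z/m$ acts on the trivial line bundle
$\cO(-H_e)|_Z$ by a character. We lift a frame to an eigenfunction $x_e$
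vanishing on $H_e$. We do this for one $e$ in each orbit, and define the other
$x_e$ as translates. Then $x_e\circ\phi$ is a root of unity times
$x_{\phi^{-1}e}$.

The map $(y,w,x)$ is a local isomorphism at each point of $Z$, and it maps $Z$
homeomorphically onto $Z\times\{0\}$. It is therefore an open embedding on a
neighborhood of $Z$, which we shrink to the stated form.

Since $Z$ is contractible, $\pi_1(\Omega-\bigcup H_e)$ is the free abelian group
on the meridians of the $H_e$. These map to the basis $(T_e)$ of $\Delta_E$.
Hence $\tilde\Omega$ is the universal cover of $\Omega-\bigcup H_e$, and
$(y,w,\xi)$ are coordinates on it. By (3), $\phi$ acts on $\xi$ by
$\xi\mapsto A_0\xi+c$, where $A_0$ is a permutation matrix and $c$ is real. The
$m$-th power of this map is the translation by $\mathbf n=(n_e)$, and
$A_0\mathbf n=\mathbf n$. So $\xi\mapsto A_0\xi+c-\mathbf n/m$ has finite order,
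and it has a real fixed point. Taking this point as the origin multiplies each
$x_e$ by a constant of modulus one, and gives $c=\mathbf n/m$.
\end{proof}

We fix an eigenbasis $\mathbf v_1,\dots,\mathbf v_{3g-3}$ of $A$. Its first $d$
vectors are the standard basis of the $y$-space, and the others lie in the
$w$-space or the $\xi$-space. We write $A\mathbf v_i=\ee(\theta_i)\mathbf v_i$
with $0\le\theta_i<1$.

\section{The space of degenerations}

Put $\tau=\ee(z)$ and $t=\ee(z/m)$ for $\im z>0$. A \emph{family of marked
germs} over a complex manifold $S$ is a holomorphic map $F(z,s)$ to $T_g$,
defined for $\im z>h(s)$ with $h$ continuous, such that
$$
F(z+1,s)=\phi F(z,s).
$$
Two such maps are identified if they agree after $h$ is increased. When $S$ is a
point, $F$ is the period map of a germ of degeneration with monodromy $\phi$.

\begin{theorem}\label{normal}
The formula
\begin{equation}\label{nf}
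F(z,s)=z\nu+\sum_{i=1}^{3g-3}\ee(\theta_iz)\,u_i(\tau,s)\,\mathbf v_i
\end{equation}
is a bijection between the families of marked germs over $S$ and the tuples
$u=(u_i)$ of germs of holomorphic functions along $\{0\}\times S\subset\C\times S$
for which $\kappa_F(s)=(u_1,\dots,u_d)(0,s)$ lies in $Z$ for all $s$. The point
$\kappa_F(s)$ is the marked stable reduction of $F(\cdot,s)$.
\end{theorem}

\begin{proof}
Let $u$ be given. As $\im z\to\infty$, the right side of \eqref{nf} satisfies
$y\to\kappa_F(s)$, $w\to0$ and $\im\xi_e\to\infty$, locally uniformly in $s$. So
it lies in $\tilde\Omega$ for large $\im z$. It is equivariant by Proposition
\ref{linear}.

Conversely, let $F$ be given. It descends to a map $f(t,s)$ to $Q$, defined for
small $t\ne0$. Fix $s$. By (B) the curves have a stable limit. Its vanishing
cycles form $E$, because a multitwist determines its curves. Hence $f(t,s)$ has
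a limit $f(0,s)\in W$ as $t\to0$, and this limit lies in $Z$ by equivariance.

By (A), $d(F(z,s),F(z,s_0))\to0$ as $s\to s_0$, uniformly for large $\im z$. At
two points at distance $\delta$, corresponding hyperbolic lengths differ by a
factor at most $\exp(2\delta)$ \cite{W1}. So (C) shows that $f(t,s)\to f(0,s_0)$
as $(t,s)\to(0,s_0)$. Thus $f$ takes values in $\Omega$ near $\{0\}\times S$,
and it is holomorphic there by the Riemann extension theorem.

The function $x_e\circ f$ vanishes only on $t=0$, and $\xi_e\circ F$ increases
by $n_e$ when $z$ increases by $m$. Hence
\begin{equation}\label{order}
x_e\circ f=t^{n_e}\cdot(\text{unit}).
\end{equation}
It follows that $U=F-z\nu$ is a holomorphic function of $(t,s)$ near $t=0$. It
satisfies $U(\ee(1/m)t,s)=AU(t,s)$. So its $i$-th component is $t^{m\theta_i}$
times a holomorphic function of $(t^m,s)$, which is \eqref{nf}.
\end{proof}

\begin{corollary}\label{interp}
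Let $F_1,\dots,F_n$ be marked germs, and let $s_1,\dots,s_n$ be distinct points
of a disk $D$. There is a family $F$ over $D$ with $F(\cdot,s_j)=F_j$ if and
only if there is a holomorphic map $\kappa:D\to Z$ with
$\kappa(s_j)=\kappa_{F_j}$. In particular, $F_1$ and $F_2$ are the members at
$\mp\epsilon$ of a family over $\Delta$ $(0<\epsilon<1)$ if and only if
$$
\epsilon\ \ge\ \tanh\tfrac12 d_Z(\kappa_{F_1},\kappa_{F_2}),
$$
where $d_Z$ is the maximum of the Teichm\"uller distances in the factors of $Z$.
\end{corollary}

\begin{proof}
For necessity take $\kappa=\kappa_F$. For sufficiency, let $L_j$ be polynomials
with $L_j(s_k)=\delta_{jk}$, let $u^j$ correspond to $F_j$, and put
$$
u(\tau,s)=(\kappa(s),0)+\sum_jL_j(s)\bigl(u^j(\tau)-(\kappa(s_j),0)\bigr).
$$
The last assertion follows from (A), applied to each factor of $Z$.
\end{proof}

Let $\cH_\phi$ be the space of holomorphic maps $F:\{\im z>0\}\to T_g$ with
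$F(z+1)=\phi F(z)$, with the compact-open topology. The centralizer $C(\phi)$ of
$\phi$ acts on it properly discontinuously, as one sees by evaluating at a
point. The quotient is the set of degenerations with monodromy $\phi$, up to
isomorphism over $\Delta$.

\begin{theorem}\label{contr}
The space $\cH_\phi$ is contractible. Hence the orbispace $\cH_\phi/C(\phi)$ of
degenerations with monodromy $\phi$ is a $K(C(\phi),1)$.
\end{theorem}

\begin{proof}
We first show that if $F_k\to F_0$ and $t_k\to0$, then $f_k(t_k)\to f_0(0)$ in
$Q$. Let $\gamma$ be a closed curve not crossing $E$. Length functions are
plurisubharmonic on $T_g$ \cite{W2}, so $\ell_\gamma\circ f_k$ is continuous and
subharmonic on $|t|<1$. The maximum principle on small circles gives
$$
\limsup\ell_\gamma(f_k(t_k))\le\ell_\gamma(f_0(0)).
$$
By (C), every subsequence of $f_k(t_k)$ has a limit point $X\in W$, and
$\ell_\gamma(X)\le\ell_\gamma(f_0(0))$ for all $\gamma$. Given two distinct
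marked hyperbolic structures of finite area on a surface, each makes some closed
curve strictly longer than the other does \cite[Theorem 3.1]{Th}. So $X=f_0(0)$,
as claimed.

Consequently, for all $F$ near $F_0$, the map $f$ sends one fixed disk
$|t|\le\delta$ into $\Omega$. By Cauchy's formula, the tuple $u^F$ on a smaller
fixed disk depends continuously on $F$. In particular $\kappa_F$ is continuous
in $F$.

Choose $F_*\in\cH_\phi$; it exists by Theorem \ref{normal} and a translation in
$z$. Choose a contraction $c_\lambda$ $(0\le\lambda\le1)$ of $Z$ to
$\kappa_{F_*}$. Let $F_\lambda$ be the germ given by \eqref{nf} and the tuple
$$
(1-\lambda)u^F+\lambda u^{F_*}
+\bigl(c_\lambda(\kappa_F)-(1-\lambda)\kappa_F-\lambda\kappa_{F_*},\,0\bigr).
$$
This is a path from the germ of $F$ to the germ of $F_*$. Locally in $F$, and
uniformly in $\lambda$, the formula \eqref{nf} for $F_\lambda$ converges and has
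values in $\tilde\Omega$ on a fixed half plane. A partition of unity on the
metrizable space $\cH_\phi$ gives a continuous function $h(F)\ge0$ such that
this holds for $\im z>h(F)$. The three homotopies
$$
F(z+i\lambda h(F)),\qquad F_\lambda(z+ih(F)),\qquad F_*(z+i(1-\lambda)h(F)),
$$
performed in succession, contract $\cH_\phi$.
\end{proof}

The next proposition reduces the construction of deformations to that of smooth
families.

\begin{proposition}\label{fill}
Let $\cB\to D$ be a holomorphic submersion whose fibers are Riemann surfaces
with finitely generated fundamental group. Let $\Sigma$ be a finite union of
disjoint holomorphic sections, such that $(\cB,\Sigma)$ is topologically a
product. Then every smooth family of curves of genus $g$ over $\cB-\Sigma$
extends to a deformation.
\end{proposition}

\begin{proof}
By (D), Theorem B and the triviality of the normal bundle, there are coordinates
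$(\tau,s)$ near a given section in which it is $\tau=0$. Near this section the
family is a family of marked germs for some $\phi$. Pulling back by the map $f$
of Theorem \ref{normal}, we get a stable family $\mathcal C$ over a neighborhood
of $t=0$, with an action of $\Z/m$. Its quotient $\mathcal C'$ extends the given
family.

Near a point over $t=0$, either $\mathcal C$ is smooth over the $(t,s)$-space,
or by \eqref{order} it has the equation $uv=t^{n_e}$. In both cases there is a
holomorphic vector field that lifts $\partial/\partial s$ and annihilates $t$.
Average it over the stabilizer of the point, and integrate. This shows that
$\mathcal C'$, with the function $\tau$, is locally the product of a normal
surface and the $s$-disk. The singularities of this surface are quotient
singularities. They are rational, so they are resolved by repeatedly blowing up
singular points. Hence repeated blowing up of the reduced singular locus of
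$\mathcal C'$ gives a manifold which is, with $\tau$, locally a product over
$D$.

As $D$ is simply connected, each irreducible component $C$ of the fiber over
$(0,s)$ moves in a family over $D$. The numbers $C^2$ and $K\cdot C$ are
constant in this family, and $C$ is a $(-1)$-curve if and only if both are
negative. So a component which is a $(-1)$-curve for one $s$ sweeps out a
$\PP^1$-bundle over $D$ with normal degree $-1$. This bundle can be blown down
to a section in a complex manifold \cite{FN}. The new manifold is again
submersive over $D$, and the remaining components again form families with
constant intersection numbers. After finitely many steps no member has a
$(-1)$-curve in a fiber. The resulting map to $\cB$ is an equidimensional map of
manifolds, so it is flat.
\end{proof}

\section{Fibrations over a non-compact base}

Let $p_j:\cD_j\to B_j$ $(j=1,\dots,n)$ be fibrations over non-compact bases with
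the same monodromy. We identify the $B_j$ topologically with one surface $B$, in
such a way that the critical values lie in one finite set $\Sigma_0$ and the
monodromy is one representation $\rho$ of $\pi_1(B-\Sigma_0)$. Put $I=[1,n]$.
The parameter disk $D\supset I$ will be shrunk finitely many times.

We begin with a family of bases. Write $B=\hat B-\Theta$, with $\hat B$ closed
and $\Theta$ finite and non-empty. Adding regular values to $\Sigma_0$, we may
assume that $B-\Sigma_0$ has negative Euler characteristic. Choose a finite
graph $K\subset B$ containing $\Sigma_0$, such that $\hat B-K$ is a union of
open $2$-cells, one around each $q\in\Theta$. Let $w_q$ be a homeomorphism of
the $q$-th cell onto $\Delta$ with $w_q(q)=0$. For $r\in[0,1)^\Theta$ put
$$
B(r)=\hat B-\bigcup_q\{|w_q|\le r_q\}.
$$

Each end of $B_j$ is conformally an annulus or a punctured disk. Filling in the
ends gives a compact Riemann surface $\hat B_j$. We can identify $\hat B_j$
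topologically with $\hat B$ so that $B_j=B(r^j)$ for some
$r^j\in\{0,1/2\}^\Theta$, keeping the previous identification near $K$. This
defines $n$ points in the Teichm\"uller space of $(\hat B,\Theta\cup\Sigma_0)$.
Join them by Lemma \ref{poly}, pull back the universal curve, and remove the
sections $\Theta$. We get a Stein surface $X$ with a submersion $s:X\to D$ and a
union $\Sigma$ of disjoint sections. There is a topological trivialization
$$
(X,\Sigma)\simeq(B,\Sigma_0)\times D.
$$
After an isotopy near each $s=j$, it identifies $B(r^j)\times\{j\}$
biholomorphically with $B_j$. Put $L=K\times I$.

\begin{proposition}\label{approx}
After shrinking $D$, there are a neighborhood $\mathcal N$ of
$L\cup\bigcup B_j$ in $X$ and a smooth family of curves over $\mathcal N-\Sigma$
whose restriction to $B_j-\Sigma$ is $p_j$, for every $j$.
\end{proposition}

\begin{proof}
\emph{Step 1: a continuous solution.}
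The fibrations $p_j$ give holomorphic sections $\sigma_j$ of the flat bundle
$\mathcal T_\rho\to X-\Sigma$ over $B_j-\Sigma$. Choose coordinates $(\tau,s)$
along each component of $\Sigma$. By Lemma \ref{poly} and Corollary
\ref{interp}, after shrinking $D$ there are a neighborhood $\mathcal U$ of
$\Sigma$ and a holomorphic section over $\mathcal U-\Sigma$ that agrees with the
$\sigma_j$. The fiber $T_g$ is homeomorphic to a Euclidean space. So after
shrinking $\mathcal U$, these sections extend continuously over $L-\Sigma$.

\smallskip
\emph{Step 2: a projective target.}
By \cite{Lo} or \cite{PJ}, $MC_g$ has a torsion free normal subgroup $\Gamma_0$
of finite index with the following property: the normalization $\bar M$ of the
Deligne--Mumford space $\bar M_g$ in $M=T_g/\Gamma_0$ is a projective manifold.
Put $G=MC_g/\Gamma_0$, and let $\partial$ be the divisor $\bar M-M$.

The representation $\rho$ defines a principal $G$-covering of $X-\Sigma$. It
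extends to a branched covering $\tilde X\to X$, where $\tilde X$ is a smooth
Stein surface, submersive over $D$. A tilde will denote inverse images in
$\tilde X$, and $t$ will denote a local equation of the reduced curve
$\tilde\Sigma$. Step 1 gives an equivariant map
$$
f:\tilde L\cup\tilde{\mathcal U}\cup\bigcup\tilde B_j\longrightarrow\bar M,
\qquad f^{-1}(\partial)\subset\tilde\Sigma,
$$
which is continuous on $\tilde L$ and holomorphic on $\tilde{\mathcal U}$ and on
each $\tilde B_j$. Here the map to $\bar M_g$ extends across $\tilde\Sigma$ by
Theorem \ref{normal}, and so does $f$, because $\bar M\to\bar M_g$ is finite.
Fix an integer $k\ge1$ larger than all multiplicities of $f^*\partial$ on
$\tilde{\mathcal U}$.

\smallskip
\emph{Step 3: every continuous function on $\tilde L$ is a uniform limit of
functions in $\cO(\tilde X)$.}
For $a\in I$, the set $\tilde L_a=\tilde L\cap s^{-1}(a)$ has no interior in the
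fiber $s^{-1}(a)$, and its complement there has no relatively compact component.
By the Mergelyan--Bishop theorem \cite{Bi} and Theorem B, a continuous function
$u$ on $\tilde L$ is approximated on $\tilde L_a$ by some $u_a\in\cO(\tilde X)$.
The approximation persists on $\tilde L_{a'}$ for $a'$ near $a$. Patch finitely
many of the $u_a$ by a partition of unity on $I$, and approximate the partition
of unity by polynomials in $s$. This proves the claim.

Evaluation at a point of the holomorphic hull of $\tilde L$ is therefore a
character of $C(\tilde L)$, so $\tilde L$ is $\cO(\tilde X)$-convex. Also
$\tilde L_j$ is $\cO(\tilde B_j)$-convex, since its complement in $\tilde B_j$
has no relatively compact component. Apply (D) in the manifold obtained from
$\tilde X$ by deleting the closed sets $s^{-1}(j)-\tilde B_j$. We get a
$G$-invariant Stein neighborhood $V$ of $\tilde L\cup\bigcup\tilde B_j$ in which
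the $\tilde B_j$ are closed. Let $Y\subset V$ be the divisor
$k\tilde\Sigma+\sum\tilde B_j$, regarded as a complex subspace. The map $f$
defines a holomorphic map $Y\to\bar M$.

\smallskip
\emph{Step 4: approximation.}
Embed $\bar M$ equivariantly in the space of lines of a $G$-module $R$. For
$x\in\bar M$, let $J_x\subset\End R$ be the affine space of projections onto the
line $x$. The union $J$ of the $J_x$ is a closed invariant submanifold of
$\End R$, and it is an affine bundle over $\bar M$. There is an equivariant
holomorphic retraction of a neighborhood $O$ of $J$ onto $J$. It is obtained as
in \cite{DG} from an invariant splitting of the normal sequence. Let
$\varpi:O\to\bar M$ be its composite with $J\to\bar M$. We use invariant metrics
on $\bar M$ and $\End R$.

Since $Y$ is Stein, $f|_Y$ lifts to $J$. Extend the lift to a holomorphic map
$F_1:V\to\End R$. As the $J_x$ are affine, we may average, and so assume that
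$F_1$ is equivariant. For $x\in\tilde L$, let $\hat f(x)$ be the point of
$J_{f(x)}$ nearest to $F_1(x)$, and put $\delta(x)=\dist(f(x),\partial)$. The
map $\hat f$ is continuous and equivariant, and $\hat f=F_1$ on
$\tilde L\cap Y$. Near $\tilde\Sigma$ we have
$$
|\hat f-F_1|=O(|t|^k),\qquad \delta\ge\text{const}\cdot|t|^{k-1},
$$
and $\delta>0$ away from $\tilde\Sigma$. Thus $(\hat f-F_1)/\delta$ extends
continuously by zero to $\tilde L\cap Y$.

Let $\eta>0$. Choose a continuous function $\chi$ on $\tilde L$, vanishing near
$Y$, with $|(1-\chi)(\hat f-F_1)|\le\eta\delta$. By Theorem A there are finitely
many $h_i\in\cO(V)$ in the ideal of $Y$ without common zeros on the support of
$\chi$. So $\chi(\hat f-F_1)=\sum h_iu_i$ with $u_i$ continuous. Each $h_i$ is
$O(\delta)$ on $\tilde L$. By Step 3 there are holomorphic maps $u_i'$ such that
$F_2=F_1+\sum h_iu_i'$ satisfies
$$
F_2|_Y=F_1|_Y,\qquad |F_2-\hat f|\le2\eta\delta\quad\text{on }\tilde L.
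$$
Averaging preserves both properties, so we may take $F_2$ equivariant. The map
$\varpi$ is Lipschitz near the compact set $\hat f(\tilde L)$. Hence for small
$\eta$ the map $F=\varpi\circ F_2$ is defined and holomorphic on an invariant
neighborhood of $\tilde L\cup Y$, and
$$
F|_Y=f|_Y,\qquad \dist(F,f)\le\delta/2\quad\text{on }\tilde L.
$$

It follows that $F$ avoids $\partial$ on $(\tilde L\cup Y)-\tilde\Sigma$. Near a
point of $\tilde\Sigma$, a local equation of $\partial$ pulls back under $f$ to
$t^l$ times a unit, with $l<k$. The same is true for $F$, since $F\equiv f$
modulo $t^k$. So on an invariant neighborhood $\tilde{\mathcal N}$ of
$\tilde L\cup\bigcup\tilde B_j$, the map $F$ sends the complement of
$\tilde\Sigma$ into $M$. Pull back the universal curve of $M$ and divide by $G$,
which acts freely outside $\tilde\Sigma$. This is the required family.
\end{proof}

\section{Fibrations over a compact base}

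Let $M_{0,6}$ be the space of triples $(a,b,c)$ such that $0,1,a,b,c$ are
distinct complex numbers. It carries the family of curves of genus $g$
\begin{equation}\label{fam}
y^2=x^{\varepsilon}(x^l-1)(x^l-a)(x^l-b)(x^l-c),
\end{equation}
where $(l,\varepsilon)=(g/2,1)$ for even $g$, and $(l,\varepsilon)=((g+1)/2,0)$
for odd $g$. On each curve, the function $x^l$ is the quotient map by a group
$G_0$ of order $2l$, and it is branched exactly over $0,1,\infty,a,b,c$. The
group $G_0$ acts on the whole family, so it commutes with the monodromy. By (A),
the period map identifies the universal cover $T_{0,6}$ of $M_{0,6}$ with the
fixed locus of $G_0$ in $T_g$. The algebraic map $M_{0,6}\to M_g$ has finite
fibers. Let $c_g$ be a bound for their cardinality.

Fix $N\ge2$ and an integer $r$ which is large in terms of $N$. Put
$$
\psi(b)=b(1-b^N)^r,\qquad \iota_v(b)=(b^N\psi(b)/v,\ b,\ b^N)\quad(v\in\C^\times).
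$$
The critical points of $\psi$ with non-zero critical value are simple. They are
$b_j=\ee(j/N)b_0$ $(0\le j<N)$, where $b_0=(1+Nr)^{-1/N}$. The critical values
are $v_j=\ee(j/N)v_0$, where $v_0=\psi(b_0)$ is asymptotic to a positive
constant times $r^{-1/N}$.

The point $\iota_v(b)$ lies in $M_{0,6}$ exactly when $b\in\PP^1$ is outside a
finite set $C_v$. This set is the union of
$C=\{0,\infty\}\cup\mu_N\cup\mu_{N-1}$ and the roots of the three equations
\begin{equation}\label{three}
\psi(b)=v,\qquad b^{N-1}\psi(b)=v,\qquad b^N\psi(b)=v.
\end{equation}
Fix $h\ge0$. Let $\beta:B\to\PP^1$ be a double covering branched at $2h+2$
points, which lie far outside the finite part of every $C_v$ with $|v|=v_0$. Let
$p_j$ be the fibration over $B$ obtained from \eqref{fam} by pulling back by
$\iota_{v_j}\circ\beta$ and filling in by (B).

\begin{proposition}\label{same}
The fibrations $p_0,\dots,p_{N-1}$ have the same monodromy.
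\end{proposition}

\begin{proof}
Let $|v|=v_0$. On $\mu_{N-1}$ we have $|\psi(b)|=|1-b|^r$. This is either at
least $1$ or exponentially small in $r$, so it differs from $v_0$. Hence no root
of \eqref{three} lies in $C$. No two of the equations have a common root, since
such a root would lie in $C$. For $k>0$, the non-zero critical values of
$b^k\psi$ have modulus $\max_{[0,1]}b^k\psi<v_0$. So the last two equations have
simple roots. Thus the only collision in $C_v$ is the double root $b_j$ of
$\psi=v_j$.

Let $\alpha$ be the arc $\{v_0\exp(i\theta):0\le\theta\le\theta_0\}$, where
$\theta_0=2\pi(N-1)/N$. It contains all the $v_j$. Since $|\psi|\ge v_0$ on
$|b|=b_0$, the component of $\{|\psi|<v_0\}$ containing $0$ lies in $|b|<b_0$.
It has no critical point, so it maps isomorphically onto $|v|<v_0$. It contains
the segments $[0,b_j)$. Hence all the $b_j$ lie in one component $T$ of
$\psi^{-1}(\alpha)$.

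Let $\alpha'$ be a thin closed topological disk containing $\alpha$ in its
interior, and let $U$ be the component of $\psi^{-1}(\alpha')$ containing $T$.
As $\psi$ is a polynomial, $U$ is a closed topological disk. By the Hurwitz
formula it has degree $N+1$ over $\alpha'$. So $T$ has length at most
$2\pi(N+1)$ in the metric $|d\log\psi|$. On the other hand,
$$
|\psi'/\psi|\ge Nr2^{-N}-2\qquad\text{for }1/2\le|b|\le1.
$$
For large $r$ the connected set $T$ therefore cannot cross this annulus. Taking
$\alpha'$ thin enough, we get $U\subset\{0<|b|<1\}$.

Choose a branch of the logarithm on $\alpha'$. For $v\in\alpha$ and $b\in U$ put
$\lambda_v(b)=\log\psi(b)-\log v$. These values lie in a thin open rectangle
$\mathcal R$ around the segment $i[-\theta_0,\theta_0]$. If $\alpha'$ and
$\mathcal R$ are thin enough, then
$$
\Phi(b,\lambda)=(b^N\exp\lambda,\ b,\ b^N)
$$
maps $U\times(\mathcal R-\{0\})$ into $M_{0,6}$. Indeed, the first and third
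entries have modulus less than $|b|<1$, and $|\im\lambda|<2\pi$. On $U$ we have
$\iota_v(b)=\Phi(b,\lambda_v(b))$. So $C_v\cap U$ is the set of zeros of
$\lambda_v$, and it lies in the interior of $U$.

As $v$ runs along $\alpha$, the points of $C_v-U$ move without collisions. So
there is an isotopy $\Psi_v$ of $\PP^1$, starting from the identity, that
carries $C_{v_0}-U$ to $C_v-U$ and fixes $U$ and the branch points of $\beta$.
Each of $\lambda_{v_0}$ and $\lambda_{v_j}$ has one double zero and $N-1$ simple
zeros. Choose a homeomorphism $\Psi'$ supported in $U$ that sends the zeros of
$\lambda_{v_0}$ to those of $\lambda_{v_j}$, preserving multiplicities. We claim
that
$$
\iota_{v_0}\ \text{ and }\ \iota_{v_j}\circ\Psi_{v_j}\circ\Psi'
$$
are homotopic as maps $\PP^1-C_{v_0}\to M_{0,6}$.

Outside the interior of $U$ we use the homotopy $\iota_v\circ\Psi_v$. On
$U-C_{v_0}$, the maps $\lambda_{v_0}$ and $\lambda_{v_j}\circ\Psi'$ to the
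homotopy circle $\mathcal R-\{0\}$ have the same winding numbers, so they are
homotopic. Since $\partial U$ is connected, a homotopy between their
restrictions to $\partial U$ is determined up to deformation by one integer. We
can change this integer at will by rotating the circle. Hence the homotopy
$\lambda_v|_{\partial U}$ extends over $U-C_{v_0}$. Also $\Psi'|_U$ is homotopic
to the identity of $U$ relative to $\partial U$. Composing these two homotopies
with $\Phi$ proves the claim.

Finally, $\Psi_{v_j}\circ\Psi'$ is isotopic to the identity relative to the
branch points of $\beta$, so it lifts to $B$. The lift identifies the monodromy
of $p_0$ with that of $p_j$.
\end{proof}

We say that a fibration over a compact base is \emph{of type $j$} if it is
obtained from \eqref{fam} by a map $\iota_{v_j}\circ b$, where $b$ is a
non-constant meromorphic function on the base that takes the value $b_j$ with
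multiplicity one at some point. Thus $p_j$ is of type $j$. At a point of
$b^{-1}(C_{v_j})$ the six branch points degenerate. The local monodromy there
acts on $T_{0,6}$ as a non-trivial multitwist, and so it has infinite order.

\begin{proposition}\label{rigid}
If one member of a deformation is of type $j$, then so are all its members.
\end{proposition}

\begin{proof}
Let $P_{s_0}$ be of type $j$. Let $F$ be the period map over $\cB-\Sigma$, and
let $\rho$ be the monodromy. The image of $\rho$ is infinite and commutes with
$G_0$. So for $\sigma\in G_0$ and $s\in D$, the maps $F_s$ and $\sigma F_s$ are
non-constant and $\rho$-equivariant. Over a compact Riemann surface with
finitely many punctures, two such maps are equal, by the rigidity theorem of
Imayoshi and Shiga \cite{IS}. Hence $F$ takes values in $T_{0,6}$. Since
$\pi_1(\cB_{s_0}-\Sigma)=\pi_1(\cB-\Sigma)$, it descends to a holomorphic map
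$(a,b,c):\cB-\Sigma\to M_{0,6}$. This map extends the given one at $s_0$, and it
induces the family.

By Picard's theorem, $a$, $b$ and $c$ are meromorphic on each $\cB_s$. The
orders of $a$, $b$, $c$, $b-1$, $c-1$ and $a-c$ at the points of $\Sigma$ are
winding numbers, so they do not depend on $s$. The functions
$$
c/b^N\qquad\text{and}\qquad bc(1-c)^r/a
$$
are constant on $\cB_{s_0}$. They therefore have no zeros or poles on any
$\cB_s$, and so they depend only on $s$. The first equals $1$, as we see on a
section along which $b-1$ and $c-1$ vanish. Call the second $v(s)$. Then
$(a,b,c)=\iota_{v(s)}\circ b$.

Let $q(s)$ be the section of $\Sigma$ through a point of $\cB_{s_0}$ at which
$b$ takes the value $b_j$ simply. The function $b$ has order $0$ along this
section, so it extends holomorphically across it. For every $s$, the function
$\psi(b)-v(s)=v(s)(a-c)/c$ on $\cB_s$ has a zero of order exactly two at $q(s)$.
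For $s$ near $s_0$ we have $db\ne0$ at $q(s)$. Hence $\psi'(b(q(s)))=0$, and so
$b(q(s))=b_j$. By the identity theorem this holds for all $s\in D$. Then
$v(s)=\psi(b_j)=v_j$. Since the zero has order exactly two, $b$ takes the value
$b_j$ simply at $q(s)$.
\end{proof}

\section{The main theorem}

\begin{theorem}\label{main}
Let $g\ge2$ and $n\ge2$.
\begin{enumerate}
\item Let $p_1,\dots,p_n$ be fibrations of genus $g$ over non-compact bases.
They have the same monodromy if and only if there is a single deformation
$\cE\to\cB\to D$ over a disk, with points $s_j\in D$, such that $P_{s_j}$ is
isomorphic to $p_j$ for all $j$.
\item Let $p_1,\dots,p_n$ be degenerations with
$\Gamma(p_1)=\dots=\Gamma(p_n)$, each defined over a neighborhood of the closed
unit disk. Then their restrictions to $\Delta$ are isomorphic over $\Delta$ to
members of a single deformation with $\cB=\Delta\times D$ and
$\Sigma=\{0\}\times D$. In particular, \cite[Theorem 5.1]{Te} holds for germs
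with a chain of length one.
\item For every $h\ge0$ there are $n$ fibrations of genus $g$ over a compact
Riemann surface of genus $h$ which have the same monodromy, and no two of which
are deformation equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Only the existence of the deformation needs proof. Take $\mathcal N$ from
Proposition \ref{approx}. Shrink $D$ so that $B(r)\times D\subset\mathcal N$ for
one fixed $r\in[1/2,1)^\Theta$. For $q\in\Theta$, let $r_q^*(s)$ be the least
$c\ge0$ such that $\{c<|w_q|<1\}\times\{s\}\subset\mathcal N$. This function is
upper semicontinuous, and it satisfies $r_q^*\le r_q$ and $r_q^*(j)\le r^j_q$.
So there is a continuous function $r'_q:D\to[0,1)$ with $r'_q\ge r_q^*$ and
$r'_q(j)=r_q^j$. Put
$$
\cB=\bigcup_{s\in D}B(r'(s))\times\{s\}.
$$
This is an open subset of $\mathcal N$ containing $\Sigma$. The pair
$(\cB,\Sigma)$ is topologically a product, and $\cB_j=B_j$. Proposition
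\ref{fill} extends the family to a deformation over $\cB$. Its member at $s=j$
is $p_j$, by the uniqueness in (B).

(2) Let all $p_j$ be defined over $B_j=\{|\tau|<R_0\}$, where $R_0>1$. The proof
of Proposition \ref{approx} applies with $X=\C\times D$ and $K=\Sigma_0=\{0\}$.
As in (1), we get a deformation over $\{|\tau|<R(s)\}$, where $R$ is positive
and continuous and $R(j)=R_0$. Choose a real polynomial $\lambda$ with
$\lambda(j)=1$ and $0<\lambda<R$ on $I$. Shrink $D$ so that $0<|\lambda|<R$ on
$D$, and pull back by $(\tau,s)\mapsto(\lambda(s)\tau,s)$.

(3) Take $N\ge nc_g$ in \S5. By Proposition \ref{same}, the fibrations
$p_0,\dots,p_{N-1}$ have the same monodromy. By Proposition \ref{rigid}, every
fibration that is deformation equivalent to $p_j$ is of type $j$. So the set of
isomorphism classes of its smooth fibers is the image in $M_g$ of the curve
$Y_j=\iota_{v_j}(\PP^1-C_{v_j})$. The curves $Y_j$ are disjoint, because
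$bc(1-c)^r/a=v_j$ on $Y_j$. Hence at most $c_g$ of them have the same image, and
there are at least $n$ deformation classes.
\end{proof}

Part (1) applies to arbitrary degenerations over the open disk, and there the
base varies with $s$. If the base must be the product $\Delta\times D$, some
hypothesis such as the one in (2) is necessary, even for chains.

\begin{proposition}\label{open}
For each $\phi$ as in \S2, there are uncountably many degenerations over
$\Delta$ with monodromy $\phi$, no two of which are joined by a chain of
deformations with $\cB=\Delta\times D$ and $\Sigma=\{0\}\times D$.
\end{proposition}

\begin{proof}
Given a degeneration, let $\Lambda$ be the set of points of $\partial\Delta$ in
every neighborhood of which a branch of the period map is unbounded for $d$. In
a deformation with product base, (A) gives $d(F(z,s),F(z,s'))\le d_D(s,s')$ for
all $z$. So $\Lambda$ does not change. There are uncountably many finite subsets
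of $\partial\Delta$, even up to automorphisms of $\Delta$. It is therefore
enough to realize every non-empty finite set $\Lambda$.

Put $\omega(\tau)=\sum_{\lambda\in\Lambda}(\lambda+\tau)/(\lambda-\tau)$. It is
bounded away from $\Lambda$. Its real part is positive on $\Delta$, and tends to
$\infty$ along the radii that end in $\Lambda$. If $E\ne\emptyset$, take
$F\in\cH_\phi$ and use the period map $F(z+i+i\omega(\tau))$. Along those radii
$\ell_e$ tends to $0$, so this map is unbounded there.

If $E=\emptyset$, then $\phi$ has a fixed point in $T_g$. An eigenvector in the
space of quadratic differentials at this point gives a Teichm\"uller disk
$\iota:\Delta\to T_g$ with $\phi\,\iota(w)=\iota(\ee(\theta)w)$ for some
$0\le\theta<1$. In this case use the period map
$\iota\bigl(\ee(\theta z)\,\omega(\tau)/(\omega(\tau)+2)\bigr)$. In both cases
the map is bounded near the other points of $\partial\Delta$.
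\end{proof}

We have not classified arbitrary degenerations over the open disk under
deformations with product base. Suitably marked period maps of equivalent
degenerations must be at bounded distance from each other, and we do not know
whether this condition is sufficient.

\begin{thebibliography}{BHPV}
\bibitem[AM]{AM} T. Ashikaga and Y. Matsumoto, \emph{Universal degeneration of
Riemann surfaces and fibered complex surfaces}, arXiv:2301.00381.
\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven,
\emph{Compact complex surfaces}, 2nd ed., Springer, 2004.
\bibitem[Bi]{Bi} E. Bishop, \emph{Subalgebras of functions on a Riemann
surface}, Pacific J. Math. 8 (1958).
\bibitem[DG]{DG} F. Docquier and H. Grauert, \emph{Levisches Problem und
Rungescher Satz f\"ur Teilgebiete Steinscher Mannigfaltigkeiten}, Math. Ann. 140
(1960).
\bibitem[FN]{FN} A. Fujiki and S. Nakano, \emph{Supplement to ``On the inverse
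of monoidal transformation''}, Publ. RIMS 7 (1971/72).
\bibitem[Fo]{Fo} F. Forstneri\v c, \emph{Extending holomorphic mappings from
subvarieties in Oka manifolds}, Ann. Inst. Fourier 55 (2005);
arXiv:math/0411048.
\bibitem[FS]{FS} F. Forstneri\v c and M. Slapar, \emph{Stein structures and
holomorphic mappings}, Math. Z. 256 (2007).
\bibitem[HK]{HK} J. H. Hubbard and S. Koch, \emph{An analytic construction of
the Deligne--Mumford compactification of the moduli space of curves},
J. Differential Geom. 98 (2014).
\bibitem[Im]{Im} Y. Imayoshi, \emph{Holomorphic families of Riemann surfaces and
Teichm\"uller spaces}, in Ann. of Math. Stud. 97, Princeton, 1981.
\bibitem[IS]{IS} Y. Imayoshi and H. Shiga, \emph{A finiteness theorem for
holomorphic families of Riemann surfaces}, in Holomorphic functions and moduli
II, MSRI Publ. 11, Springer, 1988.
\bibitem[IT]{IT} Y. Imayoshi and M. Taniguchi, \emph{An introduction to
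Teichm\"uller spaces}, Springer, 1992.
\bibitem[Jo]{Jo} J.-P. Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en
K-th\'eorie alg\'ebrique}, in Lecture Notes in Math. 341, Springer, 1973.
\bibitem[Lo]{Lo} E. Looijenga, \emph{Smooth Deligne--Mumford compactifications
by means of Prym level structures}, J. Algebraic Geom. 3 (1994).
\bibitem[Ma]{Ma} M. Manetti, \emph{On the moduli space of diffeomorphic
algebraic surfaces}, Invent. Math. 143 (2001).
\bibitem[MM]{MM} Y. Matsumoto and J. M. Montesinos-Amilibia,
\emph{Pseudo-periodic maps and degeneration of Riemann surfaces}, Lecture Notes
in Math. 2030, Springer, 2011.
\bibitem[PJ]{PJ} M. Pikaart and A. J. de Jong, \emph{Moduli of curves with
non-abelian level structure}, in The moduli space of curves, Progr. Math. 129,
Birkh\"auser, 1995.
\bibitem[Te]{Te} T. Terasoma, \emph{Degeneration of curves and analytic
deformations}, arXiv:math/9801118.
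\bibitem[Th]{Th} W. P. Thurston, \emph{Minimal stretch maps between hyperbolic
surfaces}, arXiv:math/9801039.
\bibitem[W1]{W1} S. Wolpert, \emph{The length spectra as moduli for compact
Riemann surfaces}, Ann. of Math. 109 (1979).
\bibitem[W2]{W2} S. Wolpert, \emph{Geodesic length functions and the Nielsen
problem}, J. Differential Geom. 25 (1987).
\end{thebibliography}

\end{document}
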